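\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2.75cm,bottom=2.75cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\sLap}{(-\Delta)^s}
\newcommand{\DD}{\mathbb{D}_s^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}_\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Fractional problems with a nonlocal ``gradient square'']
{An elementary existence proof for fractional Laplacian problems\\
with a nonlocal ``gradient square''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
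Given a bounded Lipschitz domain $\Omega\subset\RN$, $N\ge2$, and $s\in(0,1)$, we study
\[
\sLap u=\mu(x)\,\DD(u)+\lambda f(x)\ \text{ in }\Omega,
\qquad u=0\ \text{ in }\RN\setminus\Omega,
\]
where $\DD$ is the nonlocal ``gradient square'', $\mu$ is bounded and $f\in L^m(\Omega)$ with $m>N/2s$. We give a short, self-contained proof of the theorem of Abdellaoui and Fern\'andez that a H\"older continuous solution of finite energy exists when $\lambda$ is small. The product rule for $\sLap(u^2)$ replaces the Calder\'on--Zygmund estimates of earlier proofs, and the solution is the fixed point of a contraction in a Morrey space.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

The stationary Kardar--Parisi--Zhang equation $-\Delta u=\mu(x)|\nabla u|^2+\lambda f(x)$ has a natural nonlocal version. For $s\in(0,1)$, let $K(z):=a_{N,s}|z|^{-N-2s}$, where $a_{N,s}>0$ is the constant for which the operator below has symbol $|\xi|^{2s}$, and put
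\[
\sLap u(x):=\textup{p.v.}\int_{\RN}\big(u(x)-u(y)\big)K(x-y)\,dy,
\qquad
\DD(u)(x):=\frac12\int_{\RN}\big(u(x)-u(y)\big)^2K(x-y)\,dy .
\]
This note concerns the problem
\[\tag{$P_\lambda$}\label{P}
\left\{
\begin{aligned}
\sLap u&=\mu(x)\,\DD(u)+\lambda f(x), &&\text{ in }\Omega,\\
u&=0, &&\text{ in }\RN\setminus\Omega,
\end{aligned}
\right.
\]
with data satisfying
\[\tag{$A$}\label{A}
\left\{
\begin{aligned}
&\Omega\subset\RN,\ N\ge2,\text{ is a bounded Lipschitz domain},\\
&s\in(0,1),\\
&\mu\in L^\infty(\Omega)\text{ and }f\in L^m(\Omega)\text{ with }m>N/2s.
\end{aligned}
\right.
\]
A different normalization of the two operators would only rescale $\mu$ and $\lambda$.

Abdellaoui and Fern\'andez \cite[Theorem 1.1]{AF} obtained the existence of a solution for small $\lambda$ when $s>1/2$ and $\partial\Omega$ is of class $\mathcal C^2$. They apply Schauder's theorem, and they control $\DD(u)$ in $L^m(\Omega)$ through global Calder\'on--Zygmund estimates for the fractional Poisson equation. With Leonori and Younes, they later corrected those estimates, using pointwise bounds for fractional derivatives of the Green function \cite{AFLY1}. They then extended the fixed point scheme to all $s\in(0,1)$ and to a larger family of ``gradient terms'' \cite{AFLY2}. As far as we know, the available proofs all follow this route. Our purpose is to show that for \eqref{P} it can be bypassed.

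We keep the notion of solution used in \cite{AF}, which comes from Chen and V\'eron \cite{CV}.

\begin{definition}\label{def}
Let $\mathbb X_s$ be the set of functions $\xi\in\mathcal C(\RN)$, supported in $\overline\Omega$, such that $\sLap\xi(x)$ exists at every $x\in\Omega$ and is bounded on $\Omega$. A function $u$ vanishing outside $\Omega$ is a \emph{weak solution} to \eqref{P} if $u,\,\DD(u)\in L^1(\Omega)$ and
\[
\int_\Omega u\,\sLap\xi\,dx=\int_\Omega\big(\mu\,\DD(u)+\lambda f\big)\,\xi\,dx,
\qquad\forall\ \xi\in\mathbb X_s .
\]
\end{definition}

\begin{theorem}\label{main}
Under \eqref{A}, there are $\lambda^*>0$ and $\alpha>0$ such that \eqref{P} has a weak solution $u\in W_0^{s,2}(\Omega)\cap\mathcal C^{0,\alpha}(\RN)$ whenever $0<\lambda\le\lambda^*$.
\end{theorem}

\begin{remark} $ $
\begin{itemize}
\item[a)] The case $s\in(1/2,1)$, $\partial\Omega\in\mathcal C^2$ is \cite[Theorem 1.1]{AF}.
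\item[b)] Lipschitz domains cost nothing extra here. By contrast, Calder\'on--Zygmund estimates hold in such domains only for a restricted range of exponents \cite{MY}.
\end{itemize}
\end{remark}

The idea of the proof is the following. If $\sLap u=h$ in $\Omega$ and $u=0$ outside, the product rule gives
\begin{equation}\label{product}
\DD(u)=u\,h-\tfrac12\,\sLap(u^2).
\end{equation}
The left hand side is nonnegative. Its integral over a ball can therefore be bounded by testing \eqref{product} with a cut-off function, and then all the derivatives fall on the cut-off. Thus we measure $h$ by its integrals over balls, that is, by a Morrey norm $\|h\|_*$, and we prove
\[
\|u\|_{\mathcal C^{0,\alpha}}\le C\|h\|_*
\qquad\text{and}\qquad
\|\DD(u)\|_*\le C\|h\|_*^2 .
\]
The first inequality comes from the maximum principle, and the second from the first and \eqref{product}. Together they make $h\mapsto\mu\,\DD(u)+\lambda f$ a contraction on a small ball. We use no Green function of $\Omega$, no singular integral estimate and no interpolation, and we quote no regularity theorem.

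The ingredients have precedents. Using the equation for the square of the unknown to set up a contraction is Tevzadze's method for quadratic backward stochastic equations \cite{T}, extended to jump processes in \cite{KPZ}. Morrey spaces were used for local equations with gradient terms by Phuc \cite{P} and by Mengesha and Phuc \cite{MP}. The linear estimate is of a known type: see Fall \cite{F} for Morrey data in $\mathcal C^1$ domains, and \cite{KKP} for boundary H\"older continuity under a density condition on the complement. We prove it directly, by subtracting the Riesz potential as in \cite{RS} and comparing with a small power of the distance to a point, a device akin to the one in \cite{Si}. Our contribution is the observation that these pieces fit together for \eqref{P}.

Section \ref{S2} fixes the functional setting. The linear estimate is proved in Section \ref{S3} and Theorem \ref{main} in Section \ref{S4}. Section \ref{S5}, which does not involve the nonlinear problem, checks that the elements of $\mathbb X_s$ are admissible in the variational formulation. Section \ref{S6} collects some further results.

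\medbreak
\noindent\textbf{Notation.}
\begin{enumerate}
\item[1)] We write $L:=\sLap$ and $L_\e u(x):=\int_{|z|>\e}(u(x)-u(x+z))K(z)\,dz$, so that $Lu=\lim_{\e\to0}L_\e u$.
\item[2)] We set $\Omega^c:=\RN\setminus\Omega$, $d(x):=\dist(x,\Omega^c)$ and $w^\pm:=\max\{\pm w,0\}$. The letter $e$ denotes a fixed unit vector, and $[u]_\alpha$ is the $\alpha$-H\"older seminorm on $\RN$.
\item[3)] Integrals with no domain are taken over the whole space. The constants $C$ in Sections \ref{S3} and \ref{S4} depend only on $N$, $s$, $\alpha$ and $\Omega$.
\end{enumerate}

\section{Functional setting and useful tools}\label{S2}

We need only one property of the boundary: there is $\theta\in(0,1)$ such that
\begin{equation}\label{density}
|B_r(x_0)\setminus\overline\Omega|\ge\theta\,|B_r|,
\qquad\forall\ x_0\in\partial\Omega,\ r>0 .
\end{equation}
It holds because $\Omega$ is bounded and satisfies a uniform exterior cone condition.

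Let $H:=W_0^{s,2}(\Omega)=\{\varphi\in W^{s,2}(\RN):\varphi=0\text{ a.e. in }\Omega^c\}$ and
\[
\E(w,\varphi):=\frac12\iint\big(w(x)-w(y)\big)\big(\varphi(x)-\varphi(y)\big)K(x-y)\,dx\,dy .
\]
If $\varphi$ vanishes in $\Omega^c$, then
\[
\E(\varphi,\varphi)\ge\int_\Omega\varphi(x)^2\int_{\Omega^c}K(x-y)\,dy\,dx\ge c\,\|\varphi\|_{L^2}^2 .
\]
Hence $(H,\E)$ is a Hilbert space.

Let $V$ be the vector space of measurable functions $w$ on $\RN$ with $\DD(w)\in L^1(\Omega)$. For $w\in V$ and $\varphi\in H$, the integral $\E(w,\varphi)$ converges absolutely by the Cauchy--Schwarz inequality, and the symmetry of $K$ gives
\begin{equation}\label{parts}
\E(w,\varphi)=\lim_{\e\to0}\int_\Omega\varphi\,L_\e w\,dx .
\end{equation}
If $W\in V$ and $W\le0$ a.e.\ in $\Omega^c$, then $W^+\in H$. Writing $W=W^+-W^-$, we get
\begin{equation}\label{MP}
\E(W,W^+)=\E(W^+,W^+)+\iint W^+(x)\,W^-(y)\,K(x-y)\,dx\,dy .
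\end{equation}
This identity will serve as our maximum principle.

\begin{definition}
For $\alpha\in(0,s)$, the Morrey space $\M$ is the set of functions $h\in L^1(\Omega)$, extended by zero, with
\[
\|h\|_*:=\sup_{x\in\RN,\ r>0}\ \frac1{r^{N-2s+\alpha}}\int_{B_r(x)\cap\Omega}|h|\,dy<\infty .
\]
\end{definition}

Since $\|h\|_{L^1}\le C\|h\|_*$, Fatou's lemma shows that $\M$ is a Banach space. H\"older's inequality with exponent $N/(2s-\alpha)$ gives
\begin{equation}\label{embedding}
L^m(\Omega)\subset\M\qquad\text{if }\alpha\le2s-N/m .
\end{equation}

We use two textbook facts about $L$ in the whole space. First, if $\phi\in\mathcal C_0^\infty(\RN)$, then $L_\e\phi\to L\phi$ uniformly, $L\phi$ is smooth, and
\begin{equation}\label{cutoff}
|L\phi(y)|\le C_\phi\,(1+|y|)^{-N-2s},\qquad\int L\phi\,dy=0 .
\end{equation}
Second, $c_{N,s}|x|^{2s-N}$ is the fundamental solution of $L$ for a suitable $c_{N,s}>0$. Precisely, if $h$ is bounded with compact support, the Riesz potential $v:=c_{N,s}|\cdot|^{2s-N}*h$ has Fourier transform $|\xi|^{-2s}\widehat h$ \cite[Chapter V, Section 1]{St}. As $2s<N$, Plancherel's theorem then gives
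\begin{equation}\label{riesz}
\E(v,v)<\infty\qquad\text{and}\qquad\E(v,\varphi)=\int h\,\varphi\,dx,\quad\forall\ \varphi\in W^{s,2}(\RN).
\end{equation}

\section{A H\"older estimate for the fractional Poisson equation}\label{S3}

\begin{prop}\label{linear}
There is $\alpha_0=\alpha_0(N,s,\theta)\in(0,s)$ with the following property. If $0<\alpha\le\alpha_0$ and $h\in\M$, there is exactly one $u\in H\cap L^\infty(\RN)$ such that
\begin{equation}\label{poisson}
\E(u,\varphi)=\int_\Omega h\,\varphi\,dx,\qquad\forall\ \varphi\in H\cap L^\infty(\RN).
\end{equation}
It is continuous, vanishes at every point of $\Omega^c$, and satisfies $\|u\|_\infty+[u]_\alpha\le C\|h\|_*$.
\end{prop}

We write $u=Gh$. By uniqueness, $G$ is linear. The exponent $\alpha_0$ comes from the following barrier.

\begin{lemma}\label{barrier}
There are $\kappa>0$ and $\alpha_0\in(0,s)$, depending only on $N,s,\theta$, such that for $0<\alpha\le\alpha_0$ and $x_0\in\partial\Omega$ the function $b(x):=|x-x_0|^\alpha$ belongs to $V$ and satisfies, for all $x\in\Omega$ and $\e>0$,
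\[
\int_{\Omega^c}b(y)K(x-y)\,dy\ge\kappa\,|x-x_0|^{\alpha-2s},
\qquad
|L_\e b(x)|\le\frac\kappa4\,|x-x_0|^{\alpha-2s}.
\]
\end{lemma}

\begin{proof}
Let $0<\alpha<s$ and $r:=|x-x_0|$. By homogeneity, $\DD(b)(x)=Cr^{2\alpha-2s}$, so $b\in V$.

By \eqref{density}, the part of $\Omega^c$ where $\theta r/2\le|y-x_0|<r$ has measure at least $\frac\theta2|B_r|$. On it, $b(y)\ge\frac\theta2r^\alpha$ and $|x-y|\le2r$. This gives the first inequality, with $\kappa$ independent of $\alpha$.

Again by homogeneity,
\[
|L_\e b(x)|\le r^{\alpha-2s}\cdot\frac12\int\big|\,2-|e+z|^\alpha-|e-z|^\alpha\big|\,K(z)\,dz .
\]
The integrand is at most $C\min\{|z|^2,|z|^s\}K(z)$, uniformly in $\alpha$, and it tends to $0$ a.e.\ as $\alpha\to0$. By dominated convergence, the second inequality holds for small $\alpha$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{linear}}]
Uniqueness follows by testing with the difference of two solutions. For existence, suppose first that $h$ is bounded and not zero. The Riesz representation theorem gives $u\in H$ satisfying \eqref{poisson} for all $\varphi\in H$. Let $v$ be the Riesz potential of $h$ and $w:=u-v$. By \eqref{riesz},
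\begin{equation}\label{harmonic}
\E(w,w)<\infty\qquad\text{and}\qquad\E(w,\varphi)=0,\quad\forall\ \varphi\in H .
\end{equation}

\noindent\textbf{Step 1:} \emph{$[v]_\alpha\le A$, where $A:=C\|h\|_*$.}
\smallbreak
Summing over dyadic annuli, we find for all $x$ and $r$ that
\[
\int_{B_r(x)}\frac{|h(y)|}{|x-y|^{N-2s}}\,dy\le C\|h\|_*\,r^\alpha,
\qquad
\int_{\RN\setminus B_r(x)}\frac{|h(y)|}{|x-y|^{N-2s+1}}\,dy\le C\|h\|_*\,r^{\alpha-1}.
\]
To bound $v(x)-v(x')$, take $r=|x-x'|$. On $B_{2r}(x)\subset B_{3r}(x')$, apply the first inequality at $x$ and at $x'$. Outside this ball the two kernels differ by at most $Cr|x-y|^{2s-N-1}$, and the second inequality applies.

\medbreak
\noindent\textbf{Step 2:} \emph{$|u|\le3A\,d^\alpha$ a.e.}
\smallbreak
Fix $x_0\in\partial\Omega$, take $b$ from Lemma \ref{barrier}, and set
\[
W:=w+v(x_0)-2Ab,\qquad J:=\int_\Omega W^+(x)\,|x-x_0|^{\alpha-2s}\,dx .
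\]
In $\Omega^c$ we have $w=-v$, so $W\le-Ab$ there by Step 1. Using Lemma \ref{barrier} with \eqref{MP}, \eqref{harmonic} and \eqref{parts}, we obtain
\[
\kappa AJ\le\iint W^+(x)W^-(y)K(x-y)\,dx\,dy\le\E(W,W^+)=-2A\,\E(b,W^+)\le\frac\kappa2\,AJ .
\]
Since $\E(W,W^+)$ is finite, so is $J$, and therefore $J=0$. Thus $u\le v-v(x_0)+2Ab\le3Ab$ a.e. The same argument applies to $-u$. Letting $x_0$ run through a countable dense subset of $\partial\Omega$ proves the claim.

\medbreak
\noindent\textbf{Step 3:} \emph{$[u]_\alpha\le5A$.}
\smallbreak
Fix $z\in\RN$ and set
\[
U:=\{x\in\Omega:x+z\in\Omega\},\qquad W:=w(\cdot+z)-w-4A|z|^\alpha .
\]
If $x\notin U$, one of $d(x)$, $d(x+z)$ is zero and the other is at most $|z|$. By Steps 1 and 2, $W\le0$ a.e.\ outside $U$. Hence both $W^+$ and $W^+(\cdot-z)$ belong to $H$, and \eqref{MP} and \eqref{harmonic} give
\[
\E(W^+,W^+)\le\E(W,W^+)=\E\big(w,W^+(\cdot-z)\big)-\E(w,W^+)=0 .
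\]
So $W\le0$, and $u(\cdot+z)-u\le5A|z|^\alpha$ a.e. As $z$ is arbitrary, $u$ has a representative with $[u]_\alpha\le5A$. For this representative Step 2 holds at every point, which also bounds $\|u\|_\infty$.

\medbreak
\noindent\textbf{Step 4:} \emph{Unbounded data.}
\smallbreak
For $h\in\M$, let $u_n$ be the solution with datum $h_n:=h\,\mathbf 1_{\{|h|\le n\}}$. Then $\|u_n\|_\infty+[u_n]_\alpha\le C\|h\|_*$, and so
\[
\E(u_n-u_k,u_n-u_k)=\int_\Omega(h_n-h_k)(u_n-u_k)\,dx\le C\|h\|_*\,\|h_n-h_k\|_{L^1}\longrightarrow0 .
\]
Thus $u_n$ converges in $H$ and, by equicontinuity, uniformly. The limit has all the stated properties.
\end{proof}

The next lemma connects \eqref{poisson} with Definition \ref{def}. Its proof is postponed to Section \ref{S5}.

\begin{lemma}\label{test}
If $\xi\in\mathbb X_s$ and $g:=(L\xi)|_\Omega$, then $\xi=Gg$.
\end{lemma}

\section{Proof of Theorem \ref{main}}\label{S4}

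Fix $\alpha:=\min\{\alpha_0,\,2s-N/m\}$, so that $f\in\M$ by \eqref{embedding}. The key estimate is the following inequality of Caccioppoli type.

\begin{lemma}\label{quadratic}
There is $C_0>0$ such that $\|\DD(Gh)\|_*\le C_0\|h\|_*^2$ for all $h\in\M$.
\end{lemma}

\begin{proof}
Let $u:=Gh$. Fix $\phi\in\mathcal C_0^\infty(B_2(0))$ with $0\le\phi\le1$ and $\phi=1$ on $B_1(0)$. Given a ball $B_r(x_0)$, put $\psi(x):=\phi((x-x_0)/r)$. Since $u$ is bounded, $u\psi$ and $u^2$ belong to $H\cap L^\infty(\RN)$. In the identity
\[
\tfrac12(p+q)(a-c)^2=(a-c)(ap-cq)-\tfrac12(a^2-c^2)(p-q),
\]
take $(a,c,p,q)=(u(x),u(y),\psi(x),\psi(y))$ and integrate against $\frac12K(x-y)\,dx\,dy$. With \eqref{poisson} and \eqref{parts}, this yields the weak form of \eqref{product}:
\[
\int\psi\,\DD(u)\,dx=\E(u,u\psi)-\frac12\,\E(\psi,u^2)=\int_\Omega h\,u\,\psi\,dx-\frac12\int u^2\,L\psi\,dx .
\]
Since $\int L\psi=0$, we may replace $u^2$ in the last integral by $u^2-u(x_0)^2$, whose modulus is at most $2\|u\|_\infty[u]_\alpha|x-x_0|^\alpha$. After the change of variable $x=x_0+ry$, we get
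\[
\int_{B_r(x_0)}\DD(u)\,dx\le\|u\|_\infty\,\|h\|_*\,(2r)^{N-2s+\alpha}
+\|u\|_\infty\,[u]_\alpha\,r^{N-2s+\alpha}\int|y|^\alpha|L\phi(y)|\,dy .
\]
The last integral is finite by \eqref{cutoff}, and Proposition \ref{linear} concludes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Lemma \ref{quadratic}, we can define $T:\M\to\M$ by
\[
T(h):=\mu\,\DD(Gh)+\lambda f .
\]
The Cauchy--Schwarz inequality gives, a.e.,
\[
\big|\DD(Gh)-\DD(Gk)\big|\le\DD\big(G(h+k)\big)^{1/2}\;\DD\big(G(h-k)\big)^{1/2}.
\]
Integrating over a ball and applying Cauchy--Schwarz again, we deduce from Lemma \ref{quadratic} that
\begin{equation}\label{lip}
\|\DD(Gh)-\DD(Gk)\|_*\le C_0\,\|h+k\|_*\,\|h-k\|_* .
\end{equation}
Choose $R>0$ with $4C_0\|\mu\|_\infty R\le1$, and then $\lambda^*>0$ with $\lambda^*\|f\|_*\le R/2$. Let $0<\lambda\le\lambda^*$. On the closed ball $\{\|h\|_*\le R\}$, the map $T$ is $\frac12$-Lipschitz by \eqref{lip}. Since $\|T(0)\|_*\le R/2$, it maps this ball into itself. Banach's theorem provides $h=T(h)$.

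The function $u:=Gh$ belongs to $W_0^{s,2}(\Omega)\cap\mathcal C^{0,\alpha}(\RN)$. In particular $u,\,\DD(u)\in L^1(\Omega)$. For $\xi\in\mathbb X_s$, Lemma \ref{test} lets us apply \eqref{poisson} first to $\xi$ and then to $u$:
\[
\int_\Omega u\,L\xi\,dx=\E(\xi,u)=\int_\Omega h\,\xi\,dx=\int_\Omega\big(\mu\,\DD(u)+\lambda f\big)\,\xi\,dx . \qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{test}}\label{S5}

If $L\xi$ is understood in the sense of distributions, Step 3 below is the whole proof. Steps 1 and 2 are needed only because Definition \ref{def} asks for nothing more than pointwise principal values.

\begin{proof}[\textbf{Proof of Lemma \ref{test}}]
By \eqref{density} and continuity, $\xi$ vanishes on $\Omega^c$. Let $\rho\in\mathcal C_0^\infty(B_1(0))$ be radial and nonnegative, with $\int\rho=1$. Put $\rho_r:=r^{-N}\rho(\cdot/r)$, $\xi_r:=\xi*\rho_r$, $\Omega_r:=\{d>r\}$ and $M:=\sup_\Omega|g|$.

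\medbreak
\noindent\textbf{Step 1:} \emph{$|L\xi_r|\le M$ in $\Omega_r$.}
\smallbreak
The function $\xi_r$ is a uniform limit of finite convex combinations $S_n$ of translates $\xi(\cdot-z)$ with $|z|<r$, and $|LS_n|\le M$ in $\Omega_r$. Fix $x\in\Omega_r$ and $\eta>0$, and let $\psi(y):=\exp(-|y-x|^2)$. For large $n$, the function $S_n-\xi_r+\eta\psi$ attains its global maximum at some $x_n$, and $x_n\to x$. At a global maximum $L$ is nonnegative, so $L\xi_r(x_n)\le M+\eta\|L\psi\|_\infty$. Let $n\to\infty$ and then $\eta\to0$, and argue likewise for $-\xi$.

\medbreak
\noindent\textbf{Step 2:} \emph{$L\xi_r(x)\to g(x)$ as $r\to0$, for each $x\in\Omega$.}
\smallbreak
Write the smooth radial function $L\rho$ as $L\rho(z)=-\omega(|z|)K(z)$. Then $\omega(0)=0$ and $\omega'(t)=O(t^{N+2s-1})$ near $0$. For $t>1$ we have $\omega(t)=\int\rho(y)\,|e-y/t|^{-N-2s}\,dy$, so $\omega(t)\to1$ and $\omega'(t)=O(t^{-2})$ at infinity. By $\int L\rho=0$ and Fubini's theorem,
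\[
L\xi_r(x)=\int\big(\xi(x)-\xi(x+z)\big)\,\omega(|z|/r)\,K(z)\,dz=\int_0^\infty\omega'(t)\,L_{rt}\xi(x)\,dt .
\]
The map $\e\mapsto L_\e\xi(x)$ is bounded on $(0,\infty)$ and tends to $g(x)$ as $\e\to0$. The claim follows by dominated convergence.

\medbreak
\noindent\textbf{Step 3:} \emph{Conclusion.}
\smallbreak
Steps 1 and 2 and dominated convergence give $\int\xi\,L\varphi=\int g\,\varphi$ for all $\varphi\in\mathcal C_0^\infty(\Omega)$. The same identity holds for $Gg$, by \eqref{parts} and \eqref{poisson}. Hence $w:=\xi-Gg$ is continuous, vanishes on $\Omega^c$, and satisfies $L(w*\rho_r)=0$ in $\Omega_r$. For a function in $\mathcal C_0^\infty(\RN)$, $L$ is positive at a positive global maximum and negative at a negative global minimum. Therefore
\[
\|w*\rho_r\|_\infty\le\sup_{\RN\setminus\Omega_r}|w*\rho_r|\le\sup_{\{d\le2r\}}|w|\longrightarrow0\qquad\text{as }r\to0,
\]
and $w=0$.
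\end{proof}

\section{Further results}\label{S6}

\begin{itemize}
\item[1)] The proof uses only \eqref{density} and the fact that $f\in\M$ for some $\alpha\in(0,\alpha_0]$. Theorem \ref{main} therefore holds for such Morrey data in every bounded open set satisfying \eqref{density}. The solution is the limit of the Picard iterates, and it is the only one of the form $Gh$ with $\|h\|_*\le R$.
\medbreak
\item[2)] The same argument treats the nonlinearity $\mu\,u\,\DD(u)$ of \cite[Theorem 1.4]{AF}. Indeed, for $u=Gh$ and $v=Gk$, Proposition \ref{linear}, Lemma \ref{quadratic} and \eqref{lip} give
\[
\|u\,\DD(u)-v\,\DD(v)\|_*\le C\big(\|h\|_*+\|k\|_*\big)^2\,\|h-k\|_* ,
\]
so the corresponding map is again a contraction on a small ball.
\medbreak
\item[3)] The method depends on \eqref{product}. It does not address the terms $|(-\Delta)^{s/2}u|^q$ and $|\nabla^su|^q$ studied in \cite{AF,AFLY2}, nor the sharp regularity obtained in \cite{AFLY2} for more integrable data.
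\end{itemize}

\end{document}
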